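\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Div}{\operatorname{div}}

\title{The optimal modulus of stability in the log-convex isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stability of centered balls in the isoperimetric problem with density $e^{w(|x|)}$, for every even convex function $w$ and every radius. Up to constants depending only on the dimension, the optimal modulus is the sum of the second difference of $w$ and of a quartic term. In particular, a power-type stability estimate survives when $w''$ vanishes and $w'$ does not, and for smooth weights the sharp exponent is then four.
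\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Brakke, stated in \cite{RCBM}, predicted that balls centered at the origin are isoperimetric for every smooth radial log-convex density in $\R^n$. Under stronger convexity assumptions it was proved for large volumes in \cite{KZ} and for small volumes in \cite{FM}. Chambers \cite{Ch} settled it for weights of class $C^3$ and identified all the minimizers. In the plane, McGillivray \cite{McG} obtained the same conclusions without any smoothness.

This paper is about the quantitative form of this theorem. Given an even convex function $w:\R\to\R$ and a set $E\subset\R^n$ of locally finite perimeter, with reduced boundary $\pa^*E$, we write
\[
|E|_w=\int_E e^{w(|x|)}\,dx,\qquad P_w(E)=\int_{\pa^*E}e^{w(|x|)}\,d\mathcal H^{n-1},
\]
and we set $P_w(E)=\infty$ for all other measurable sets. Let $B_r$ be the ball of radius $r$ centered at the origin. Fusco and La Manna \cite{FL} proved that if $w\in C^3$ and $w''(r)>0$, then
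\begin{equation}\label{eq:power}
P_w(E)-P_w(B_r)\ge\kappa\,|E\triangle B_r|_w^p\qquad\text{whenever }|E|_w=|B_r|_w,
\end{equation}
with $p=2$ and a constant $\kappa(n,r,w)>0$ obtained by compactness. Aryan and Silini \cite{AS} extended this to energies with a potential term, again for $C^3$ weights and under a strict stability assumption. It is also shown in \cite{FL} that the quadratic estimate is false if $w''(r)=0$. This leaves open what replaces it in that case, what happens for nonsmooth weights, and how the constant depends on $w$ and $r$.

We answer the three questions with one inequality. For $|E|_w=|B_r|_w$ we define the deficit and the asymmetry of $E$ by
\[
\delta(E)=\frac{P_w(E)-P_w(B_r)}{P_w(B_r)},\qquad \tau(E)=\frac{|E\triangle B_r|_w}{2rP_w(B_r)}.
\]
Denoting by $w'_+$ the right derivative, we also set, for $s\ge0$,
\[
a=rw'_+(r),\qquad \Delta(s)=w(r+rs)+w(r-rs)-2w(r),\qquad \Theta(s)=\Delta(s)+a(1+a)s^4 .
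\]

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a constant $c>0$, depending only on $n$, with the following property. If $w:\R\to\R$ is even and convex, $r>0$, and $E\subset\R^n$ is a measurable set with $|E|_w=|B_r|_w$, then
\begin{equation}\label{eq:main}
\delta(E)\ge c\,\min\big\{1,\ \Theta\big(\tau(E)/16\big)\big\}.
\end{equation}
\end{thm}

The modulus $\Theta$ is optimal for each single weight and radius.

\begin{prop}\label{prop:sharp}
There is a constant $C>0$, depending only on $n\geq 2$, with the following property. Let $w$ and $r$ be as above, and let $s>0$ satisfy $(1+a)s\le1/C$ and $\Theta(Cs)\le1/C$. Then there is a smooth bounded set $E$ such that
\[
|E|_w=|B_r|_w,\qquad \tau(E)\ge s,\qquad \delta(E)\le C\,\Theta(Cs).
\]
\end{prop}

Since $\Theta$ is nondecreasing and $\tau(E)\le1/n$, the next statement follows at once.

\begin{cor}\label{cor}
Let $w$ be even and convex and let $r,p>0$.
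\begin{enumerate}
\item Inequality \eqref{eq:power} holds for some $\kappa>0$ if and only if $\liminf_{s\to0^+}s^{-p}\Theta(s)>0$.
\item If $w'_+(r)>0$, then \eqref{eq:power} holds with $p=4$. This exponent is optimal if $w$ is of class $C^4$ near $r$ and $w''(r)=0$.
\item Unless $w$ is constant on $[0,R]$ for some $R>r$, the ball $B_r$ is the only isoperimetric set of its volume.
\end{enumerate}
\end{cor}

The theorem of \cite{FL} is the case $\Delta(s)\sim r^2w''(r)s^2$. If $w$ has a corner at $r$, the stability is linear. Every exponent $p\in[1,4]$ is the optimal one for some weight, for instance for $w(t)=|t|+(|t|-r)_+^p$. To our knowledge, even the uniqueness in (3) is new for general convex weights when $n\ge3$. Exponents larger than two are known to occur in the Riemannian isoperimetric problem \cite{CES}, and the exponent four appears in some Sobolev and logarithmic Sobolev inequalities \cite{Fr,BDS}.

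Let us outline the proof. Unlike \cite{FL}, we use neither the selection principle nor the regularity of almost minimizers. The heart of the matter is the density $e^{a|x|}$, for which every centered ball is degenerate. We compare it with the Lebesgue measure through a radial change of variables which depends on the set and is accurate up to third order along translations. The remainder is quartic and nonnegative (Section~\ref{sec:first}). This change of variables cannot be continued up to the origin. We get around this by a calibration when $a$ is large, by a truncation when $a$ is bounded and $E$ is close to the ball, and by a second change of variables when $a$ is small. The remaining case is treated by compactness (Section~\ref{sec:lemmas}), and this is the only reason why $c$ is not explicit. In Section~\ref{sec:proof} another radial map compares a general $w$ with its tangent line at $r$, and the gap between the two produces the term $\Delta$.

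Radial calibrations and radial maps have been used before in weighted isoperimetric problems, see \cite{KZ,ABCMP}. The excess introduced below is a weighted version, with fixed center, of the oscillation of the normal studied in \cite{FJ}. The truncation argument is standard, see \cite{FMP} and \cite[Lemma 5.2]{FL}.

\section{Notation and Preliminary Results}

We refer to \cite{Ma} for sets of finite perimeter, and we identify sets which differ by a null set. The letters $c,C$ stand for positive constants depending only on $n$ and on the parameters $A,\eta$ when these appear in a statement. We shall use the following two results.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Ch}}]\label{thm:ch}
If $w$ is smooth, even and convex, then centered balls minimize $P_w$ among sets of the same weighted volume. If moreover $w(t)>w(0)$ for $t\neq0$, they are the only minimizers.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CPS}}]\label{thm:sym}
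Let $E$ have finite volume and perimeter. Let $E^*$ be obtained by replacing each $E\cap\pa B_t$ with the spherical cap of the same area centered at $te_1$. Then the perimeter of $E^*$ in $\{|x|\in J\}$ does not exceed that of $E$, for every Borel set $J\subset(0,\infty)$. Consequently $P_w(E^*)\le P_w(E)$.
\end{thm}

From now on we divide both $dx$ and $d\mathcal H^{n-1}$ by the area of the unit sphere, and we omit them from integrals over sets and over their boundaries. The quantities $\delta$, $\tau$, $a$, $\Theta$ are not affected by this, nor by a dilation, nor by adding a constant to $w$. We therefore assume that $r=1$ and $w(1)=0$, and we put
\[
B=B_1,\quad f=e^w,\quad F(t)=t^{n-1}f(t)=P_w(B_t),\quad V(t)=|B_t|_w,\quad I=F\circ V^{-1}.
\]
Inside integrals $t$ stands for $|x|$, and $\gamma=\langle\nu_E,x/|x|\rangle$, where $\nu_E$ is the outer normal. We call $E$ \emph{admissible} if $P_w(E)<\infty$ and $|E|_w=V(1)$. In this case
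\[
\delta(E)=P_w(E)-1,\qquad \tau(E)=|E\setminus B|_w=|B\setminus E|_w\le V(1)\le 1/n.
\]

Let $E$ be bounded and of finite perimeter. If $Z$ is locally Lipschitz on $[0,\infty)$ and $|Z|\le F$, the divergence theorem for the field $Z(t)t^{-n}x$ gives
\begin{equation}\label{eq:div}
\int_{\pa^*E}\frac ZF\,\gamma f=\int_E\frac{Z'}F\,f=Z(\theta)+\int(\chi_E-\chi_{B_\theta})\frac{Z'}F\,f\qquad\text{for all }\theta>0.
\end{equation}
The \emph{excess} $\Ex_w(E)=\int_{\pa^*E}(1-\gamma)f$ therefore satisfies the first of the identities
\begin{equation}\label{eq:excess}
P_w(E)=\Ex_w(E)+\int_E\frac{F'}F f,\qquad \Ex_w(E\cup B_s)=\int_{\pa^*E\cap\{t>s\}}(1-\gamma)f .
\end{equation}
The second one holds because $\gamma=1$ on $\pa^*(E\cup B_s)\cap\pa B_s$. When $w=0$ we write $|E|$, $P(E)$, $\Ex(E)$.

It suffices to prove lower bounds for the deficit for \emph{bounded} admissible sets. Indeed, given an admissible $E$, choose $R_j\to\infty$ with $P_w(E\cap B_{R_j})\to P_w(E)$, and then $s_j\le1$ such that $E_j=(E\cap B_{R_j})\cup B_{s_j}$ is admissible. Then $|E_j\triangle E|_w\to0$, and \eqref{eq:excess} gives $\limsup P_w(E_j)\le P_w(E)$.

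Finally, consider a radial map $T(x)=\rho(t)x/t$ with $\rho,\rho'>0$, and let $k=t\rho'/\rho$. Its Jacobian is $(\rho/t)^{n-1}\rho'$. It multiplies the area element of $\pa^*E$ by
\begin{equation}\label{eq:jac}
(\rho/t)^{n-1}\sqrt{\gamma^2+k^2(1-\gamma^2)},
\end{equation}
and it changes $\gamma$ into $\gamma/\sqrt{\gamma^2+k^2(1-\gamma^2)}$.

\section{A first stability estimate}\label{sec:first}

In this section and in the next one, except in the proof of Proposition~\ref{prop:sharp}, the weight is
\[
w(t)=a(|t|-1),\qquad a\ge0 .
\]
Since $F'/F=a+(n-1)/t$, the function $I$ is concave and $I'>a$. Integrating $(tF)'\le(a+n)F$ and $F'\ge(a+n-1)F$ over $(0,1)$ we find
\begin{equation}\label{eq:V}
\frac1{a+n}\le V(1)\le\frac1{a+n-1}.
\end{equation}
Applying Theorem~\ref{thm:ch} to $a\sqrt{t^2+\e^2}-a$ and letting $\e\to0$ we get
\begin{equation}\label{eq:iso}
P_w(E)\ge I(|E|_w)\qquad\text{whenever }|E|_w<\infty .
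\end{equation}
For $\theta>0$ let $L_\theta\ge I$ be the tangent line to $I$ at $V(\theta)$, and let $g_\theta(t)=(n-1)|1/t-1/\theta|$. For bounded $E$, formula \eqref{eq:div} with $Z=F$ reads
\begin{equation}\label{eq:identity}
P_w(E)-L_\theta(|E|_w)=\Ex_w(E)-\int_{E\triangle B_\theta}g_\theta f .
\end{equation}
Thus \eqref{eq:iso} takes the form
\begin{equation}\label{eq:iso2}
\Ex_w(E)\ge\int_{E\triangle B_\theta}g_\theta f\qquad\text{if }|E|_w=V(\theta).
\end{equation}
If $\theta\le2$, at least half of the weighted volume of $B_\theta\setminus E$ lies where $\theta-t\ge|B_\theta\setminus E|_w/(2F(2))$. Hence
\begin{equation}\label{eq:iso3}
\Ex_w(E)\ge c(n,A)\,|E\triangle B_\theta|_w^2\qquad\text{if }|E|_w=V(\theta),\ \theta\le2,\ a\le A .
\end{equation}

We now introduce the change of variables. Let $m=(n-1)/2$, let $U$ be any solution of $U'=m\sqrt F/t$, and set $q=U/\sqrt F$, so that
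\begin{equation}\label{eq:q}
q'=\frac mt(1-q)-\frac a2\,q .
\end{equation}
On the half line where $U>0$ we define
\[
\rho=U^{1/m},\qquad T(x)=\rho(t)\frac xt,\qquad k=\frac{t\rho'}\rho=\frac1q,\qquad z=\frac{\rho^{n-1}\rho'}F=\frac{q\rho}t .
\]
Then $\rho^{n-1}=q^2F$ and $|T(E)|=\int_Ezf$. From \eqref{eq:q} we compute
\[
\zeta:=\frac{2z'}z=(n+1)\frac{k-1}t-a,\qquad k'=k\Big(\frac{k-1}t-\frac\zeta2\Big).
\]
These formulas lead to the two identities on which the argument rests:
\begin{equation}\label{eq:key}
\frac{\rho'}{\rho^2}=\frac1{t^2z},\qquad\big(\rho^{m+1}\zeta\big)'=(n+1)\,\rho^{m+1}\,\frac{(k-1)^2}{t^2}\ge0 .
\end{equation}

\begin{prop}\label{prop:key}
Let $\theta>0$ and $0\le t_1\le\theta$, and assume that $0<q(t)\le1$ for all positive $t\ge t_1$. Let $E$ be a bounded set of finite perimeter such that $G=B_{\rho(t_1)}\cup T(E\setminus B_{t_1})$ satisfies
\begin{equation}\label{eq:balance}
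|G|=|B_{\rho(\theta)}| .
\end{equation}
Then
\begin{equation}\label{eq:keyineq}
P_w(E)-L_\theta(|E|_w)\ge\frac14\int_{\pa^*E}\beta\,(1-\gamma)^2f+\int_{E\triangle B_\theta}Nf ,
\end{equation}
where $\beta=1$ and $N=-g_\theta$ for $t\le t_1$, while for $t>t_1$
\[
\beta(t)=1-q(t)^2,\qquad N(t)=(n-1)\int_{\min\{t,\theta\}}^{\max\{t,\theta\}}\Big(\frac{z(t)}{z(s)}-1\Big)\frac{ds}{s^2}.
\]
\end{prop}

\begin{proof}
For $t>t_1$ put $S_1=1-\gamma+q^2\gamma$ and $S_2=q^2\sqrt{\gamma^2+k^2(1-\gamma^2)}$. By \eqref{eq:excess} and \eqref{eq:jac},
\[
\Ex(G)=\int_{\pa^*E\cap\{t>t_1\}}(S_2-q^2\gamma)f .
\]
We have $S_1^2-S_2^2=(1-q^2)(1-\gamma)^2$ and $0<S_1\le2$, whence $S_1-S_2\ge\beta(1-\gamma)^2/4$. For $t\le t_1$ we use $1-\gamma\ge(1-\gamma)^2/4$. Therefore
\[
\Ex_w(E)\ge\Ex(G)+\frac14\int_{\pa^*E}\beta(1-\gamma)^2f .
\]
By \eqref{eq:balance} we can apply to $G$ the Euclidean isoperimetric inequality, that is, \eqref{eq:iso2} with $a=0$. Changing variables and using the first identity in \eqref{eq:key} we obtain
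\[
\Ex(G)\ge(n-1)\int_{(E\triangle B_\theta)\setminus B_{t_1}}\Big|\frac1\rho-\frac1{\rho(\theta)}\Big|\,zf=\int_{E\triangle B_\theta}(N+g_\theta)f .
\]
We conclude by \eqref{eq:identity}.
\end{proof}

For $\theta>0$ we denote by $U_\theta$ the solution determined by
\[
k(\theta)=1+\frac{a\theta}{n+1},\qquad\text{that is,}\qquad\zeta(\theta)=0 .
\]
For this choice \eqref{eq:key} gives $(t-\theta)\zeta(t)\ge0$. It follows that $0<q\le1$ on $[\theta,\infty)$, and that $z$ decreases before $\theta$ and increases after it. Hence
\begin{equation}\label{eq:N}
\text{on $(t_1,\infty)$ the function $N$ is nonnegative and increases as $t$ moves away from $\theta$.}
\end{equation}
The parameter $\theta$ will be chosen so that \eqref{eq:balance} holds. We begin with sets close to the ball.

\begin{lem}\label{lem:local}
For every $A>0$ there are $\eta,c>0$, depending only on $n$ and $A$, such that $\delta(E)\ge c\,a\,\tau(E)^4$ whenever $0<a\le A$ and $E$ is a bounded admissible set with $\tau(E)\le\eta$.
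\end{lem}

\begin{proof}
We may assume that $\delta(E)\le1$. Let $\theta\in[\frac12,\frac32]$ and $U=U_\theta$, so that $1-q(\theta)=a\theta/(n+1+a\theta)$. By \eqref{eq:q} and Gronwall's lemma, $|1-q|+|q'|\le Ca$ on $[\frac12,\frac32]$. We can thus fix $\e=\e(n,A)\in(0,\frac12)$ such that
\begin{equation}\label{eq:qlocal}
0<q(t)\le1-ca\qquad\text{for all }t,\theta\in[1-\e,1+\e].
\end{equation}

Next we truncate $E$. Let $\Lambda=A+2n+1$ and $v(s)=|E\setminus B_s|_w$. We claim that if $\eta$ is small, then $P_w(E\cap B_s)+\Lambda v(s)\le P_w(E)$ for some $s\in(1,1+\e)$. If not, then $0<v\le\eta$ on this interval. For a.e.\ $s$ we have $P_w(E\cap B_s)+P_w(E\setminus B_s)=P_w(E)+2|v'(s)|$, and $I(v)\ge cv^{1-1/n}$ because $F^n\ge e^{-a}(nV)^{n-1}$. So \eqref{eq:iso} yields
\[
2|v'|\ge I(v)-\Lambda v\ge c\,v^{1-1/n}.
\]
Integration gives $\eta^{1/n}\ge c\e$, which is false for small $\eta$. This proves the claim. We repeat the argument on $(1-\e,1)$, with $|B_s\setminus E|_w$ in place of $v$ and with the union with $B_s$ in place of the intersection. We obtain a set $E'$ such that
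\[
B_{1-\e}\subset E'\subset B_{1+\e},\qquad P_w(E')+\Lambda d\le P_w(E),\qquad d:=|E\triangle E'|_w\le1 .
\]

We apply Proposition~\ref{prop:key} to $E'$ with $t_1=1-\e$ and $U=U_\theta$. The quantity $|G|-|B_{\rho(\theta)}|$ is continuous in $\theta$, nonnegative at $\theta=1-\e$ and nonpositive at $\theta=1+\e$. Hence \eqref{eq:balance} holds for some $\theta$ in between. Let $V(r')=|E'|_w$. By \eqref{eq:N}, \eqref{eq:qlocal}, the Cauchy--Schwarz inequality and \eqref{eq:iso3},
\[
P_w(E')-I(|E'|_w)\ge ca\int_{\pa^*E'}(1-\gamma)^2f\ge ca\,\Ex_w(E')^2\ge ca\,|E'\triangle B_{r'}|_w^4 .
\]
Since $r'\ge\frac12$, we have $I(|E'|_w)\ge1-(A+2n)d$. Therefore $\delta(E)\ge d+ca|E'\triangle B_{r'}|_w^4$. The lemma follows because $2\tau(E)\le|E'\triangle B_{r'}|_w+2d$.
\end{proof}

Translations do not preserve the weighted volume, but the exponential density has an explicit substitute for them.

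\begin{lem}\label{lem:flow}
The flow $\Phi_\e$ of the Lipschitz vector field $X(x)=(n-1+a|x|)e_1-ax_1x/|x|$ preserves the weighted volume. Moreover, if $P_w(E)<\infty$, then
\begin{equation}\label{eq:flow}
\frac d{d\e}\Big|_{\e=0}P_w(\Phi_\e(E))=a\int_{\pa^*E}\frac{x_1}t\,(1-\gamma^2)f .
\end{equation}
\end{lem}

\begin{proof}
For $x\ne0$ one has
\[
\Div X=-a(n-1)\frac{x_1}t,\qquad\Big\langle X,\frac xt\Big\rangle=(n-1)\frac{x_1}t,\qquad\langle\nu_E,DX\nu_E\rangle=-a\frac{x_1}t(1-\gamma^2).
\]
In particular $\Div(fX)=0$. The map $\Phi_\e$ is bi-Lipschitz and changes $|x|$ by at most $(n-1)|\e|$. So it multiplies the weighted area element by a factor $1+O(\e)$, uniformly in $x$. For $x\ne0$ the derivative of this factor at $\e=0$ is $f^{-1}\Div(fX)-\langle\nu_E,DX\nu_E\rangle$, and \eqref{eq:flow} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
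Here $w$ is an arbitrary even convex function. Let $w_0(t)=a(|t|-1)$, $\ell=1/(1+a)$ and $E_\e=\Phi_{\ell\e}(B)$. In the coordinates $x=(1+\ell y)\omega$, $\omega\in\mathbb S^{n-1}$, the flow of $\ell X$ is given by
\[
y'=(n-1)\omega_1,\qquad\omega'=\Big(1-\ell+\frac{(n-1)\ell}{1+\ell y}\Big)(e_1-\omega_1\omega).
\]
This system is smooth for $|y|\le\frac12$ and depends smoothly on $\ell\in[0,1]$. Hence for $0\le\e\le\e_0(n)$ we have $E_\e=\{t<1+\ell y_\e(\omega)\}$, where $y_\e$ is smooth, $|y_\e|\le n\e$, and
\[
y_\e=(n-1)\e\,\omega_1+O(\e^2)\qquad\text{in }C^1(\mathbb S^{n-1}),\text{ uniformly in }a .
\]
On $\pa E_\e$ the area element with weight $e^{w_0}$ is $(1+O(\e))\,d\omega$, and
\[
1-\gamma^2=\ell^2\big((n-1)^2\e^2(1-\omega_1^2)+O(\e^3)\big).
\]
The leading term in \eqref{eq:flow} is odd in $\omega_1$. Thus $\frac d{d\e}P_{w_0}(E_\e)=O(a\ell^3\e^3)$, and
\[
|E_\e|_{w_0}=|B|_{w_0},\qquad P_{w_0}(E_\e)\le1+Ca(1+a)(\ell\e)^4,\qquad|E_\e\triangle B|_{w_0}\ge c\,\ell\e .
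\]

Assume now that $\e$ and $D=\Delta(2n\ell\e)$ are smaller than a suitable dimensional constant. For $|t-1|\le2n\ell\e$ we have $0\le w-w_0\le D$ and $\frac12\le F\le2$. Consequently $\big||E_\e|_w-V(1)\big|\le C\ell\e D$, and there is a number $b$ with $|b|\le C\e D\le n\e$ such that $E=\{t<1+\ell(y_\e+b)\}$ is admissible for $w$. Passing from $E_\e$ to $E$ changes $P_{w_0}$ by at most $C|b|$, and $P_w(E)\le e^DP_{w_0}(E)$. Hence
\[
\delta(E)\le C\,\Theta(2n\ell\e),\qquad\tau(E)\ge c\,\ell\e-C\ell|b|\ge c_0\,\ell\e
\]
for some $c_0=c_0(n)>0$. It remains to take $\e=s/(c_0\ell)$.
\end{proof}

\section{Preliminary Lemmas}\label{sec:lemmas}

We now remove the two restrictions $\tau(E)\le\eta$ and $a\le A$ from Lemma~\ref{lem:local}. We first need the equality cases in \eqref{eq:iso}. They are not covered by Theorem~\ref{thm:ch}, because the weight is singular at the origin.

\begin{lem}\label{lem:unique}
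If $a>0$ and $E$ is an admissible set with $\delta(E)=0$, then $E=B$.
\end{lem}

\begin{proof}
Suppose first that $E$ contains a ball $B_\e$. Mollifying $w$ we get a smooth even convex function with a strict minimum at $0$, which agrees with $w$ for $|t|\ge\e/2$. For this new weight $E$ and $B$ still have the same volume and the same perimeter, so $E=B$ by Theorem~\ref{thm:ch}.

It remains to show that $E$ contains a centered ball. This property holds for $E$ if and only if it holds for $E^*$, so by Theorem~\ref{thm:sym} and \eqref{eq:iso} we may assume that $E=E^*$. Let $E^{(1)}$ and $E^{(0)}$ be the sets of points where $E$ has density $1$ and $0$. For a.e.\ $s$, the slice $E^{(1)}\cap\pa B_s$ coincides $\mathcal H^{n-1}$-a.e.\ with a cap $\pa B_s\cap\{x_1>-b(s)\}$, where $|b(s)|\le s$. We claim that for such $s$
\begin{equation}\label{eq:fill}
b(s)\ge0\quad\Longrightarrow\quad K:=B_s\cap\{x_1>-b(s)\}\subset E .
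\end{equation}
We use the description of the reduced boundary of unions and differences in \cite[Theorem 16.3]{Ma}. Up to null sets, $\pa^*(K\setminus E)$ meets $\pa K$ only on the flat face, where its outer normal is $-e_1$. Since $|\nabla f|\le af$, the divergence theorem for $fe_1$ on $K\setminus E$ gives
\[
\int_{\pa K\cap E^{(0)}}f\le\int_{\pa^*E\cap K}f+a|K\setminus E|_w .
\]
It follows that $I(V(1)+|K\setminus E|_w)\le P_w(E\cup K)\le I(V(1))+a|K\setminus E|_w$. As $I'>a$, this proves \eqref{eq:fill}.

If $b(s)>0$ for one of these $s$, we are done. Otherwise $E\subset\{x_1>0\}$. By minimality the integral in \eqref{eq:flow} vanishes, so $\nu_E$ is radial a.e.\ on $\pa^*E\cap\{x_1>0\}$. Hence $\chi_E$ is a radial function in this half space, and almost every slice of $E$ is either empty or a hemisphere. By \eqref{eq:fill}, $E$ is a half ball. Now push its flat face outwards by $\e\varphi$, where $\varphi\ge0$ is a nonzero bump function supported away from the origin and from the rim. The weighted volume increases by an amount of order $\e$, and the weighted perimeter by $O(\e^2)$. This contradicts \eqref{eq:iso}.
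\end{proof}

\begin{lem}\label{lem:far}
For all $A,\eta>0$ there is $c=c(n,A,\eta)>0$ such that $\delta(E)\ge ca$ whenever $0<a\le A$ and $E$ is a bounded admissible set with $\tau(E)\ge\eta$.
\end{lem}

\begin{proof}
We may assume that $\eta\le1$ and $\delta(E)\le\frac14$. This time we take the solution $U$ with $U(0)=0$, for which
\[
q(t)=m\int_0^1s^{m-1}e^{-at(1-s)/2}\,ds .
\]
This function is decreasing and satisfies $m/(m+at/2)\le q\le1$. Moreover $cat\le1-q\le at$ when $at\le1$. The map $T$ is locally bi-Lipschitz on $\R^n$, and $P(T(E))\le P_w(E)$ by \eqref{eq:jac}. Define $\theta$ by $|T(E)|=|B_{\rho(\theta)}|$. The Euclidean isoperimetric inequality gives
\begin{equation}\label{eq:tight}
\rho(\theta)^{n-1}\le\frac54,\qquad\int_Ezf=|T(E)|\le C .
\end{equation}

Consider first small values of $a$. Since $\rho(2)\to2$ as $a\to0$, we have $\theta\le2$. The function $\zeta$ is bounded near the origin, so \eqref{eq:key} shows that $\zeta\ge0$ everywhere and that $\zeta\le Ca^2$ on $(0,2]$. Thus, in Proposition~\ref{prop:key} with $t_1=0$, we have $N\ge0$ for $t>\theta$ and $N\ge-Ca^2/t$ for $t<\theta$. Also $\beta\ge ca$ for $t>\eta/2$. By \eqref{eq:keyineq}, the Cauchy--Schwarz inequality and \eqref{eq:excess},
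\[
\delta(E)\ge ca\,\Ex_w(E')^2-Ca^2,\qquad E'=E\cup B_{\eta/2}.
\]
If $V(r')=|E'|_w$, then $V(r')\le V(1)+\eta/2$. Hence $r'\le2$ and $|E'\setminus B_{r'}|_w\ge\eta/2$, and \eqref{eq:iso3} gives $\Ex_w(E')\ge c$. This proves the lemma for $a\le a_0(n,\eta)$.

If the lemma failed for $a\in[a_0,A]$, there would be slopes $a_j\to a\in[a_0,A]$ and corresponding sets $E_j$ with $\tau(E_j)\ge\eta$ and $\delta(E_j)\to0$. Their Euclidean perimeters are bounded, so a subsequence converges locally in measure to a set $E$. The function $z=q^{1+1/m}f^{1/(n-1)}$ tends to infinity with $t$, uniformly for slopes in $[a_0,A]$. So by \eqref{eq:tight} no weighted volume is lost in the limit. By lower semicontinuity, $E$ is admissible for the slope $a$, with $\delta(E)=0$ and $\tau(E)\ge\eta$. This contradicts Lemma~\ref{lem:unique}.
\end{proof}

\begin{lem}\label{lem:large}
There are $A,c>0$, depending only on $n$, such that $\delta(E)\ge c\,a^2\tau(E)^4$ whenever $a\ge A$ and $E$ is a bounded admissible set.
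\end{lem}

\begin{proof}
\emph{Step 1.} We study \eqref{eq:keyineq} for $\theta=1$, $U=U_1$ and $t_1=1-Y/a$. Here $Y\ge1$ will be chosen depending only on $n$, and $a$ is large in terms of $n$ and $Y$. As $a\to\infty$ we have, locally uniformly in $y\in\R$,
\[
F(1+y/a)\to e^y,\qquad aU(1+y/a)\to n+1+m\int_0^ye^{s/2}\,ds=2+(n-1)e^{y/2}.
\]
Hence $0<q\le\frac12$ on $[t_1,1]$, and the assumption on $q$ in Proposition~\ref{prop:key} is satisfied.

For $|t-1|\le1/a$ the same limits show that $\rho(t)$ is comparable to $\rho(1)$ and that $k-1\ge ca$. There \eqref{eq:key} gives $|\zeta(t)|\ge ca^2|t-1|$. So $z(t)/z(s)-1\ge ca^2(t-1)^2$ for $s$ between $1$ and $(1+t)/2$, and $N(t)\ge ca^2|t-1|^3$. By \eqref{eq:N},
\begin{equation}\label{eq:Nlarge}
N(t)\ge\frac{c_1}a\min\{1,a|t-1|\}^3\quad\text{for }t>t_1,\qquad W:=\int_{t_1}^1NF\,dt\ge\frac{c_1}{a^2},
\end{equation}
where $c_1=c_1(n)>0$ does not depend on $Y$. We fix $Y$ so that $n(1+Y)e^{-Y}\le c_1/2$.

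To compensate for the negative values of $N$ in $B_{t_1}$ we define
\[
Z(t)=\int_0^t\Big(g_1+\frac1a\Big)F\,ds\quad\text{for }t\le t_1,\qquad Z(t)=\frac{Z(t_1)}W\int_t^1NF\,ds\quad\text{for }t_1\le t\le1,
\]
and $Z=0$ for $t\ge1$. Then
\[
Z(t_1)\le\int_{-\infty}^{t_1}\Big((n-1)(1-s)+\frac1a\Big)e^{a(s-1)}\,ds\le\frac{n(1+Y)e^{-Y}}{a^2}\le\frac W2 .
\]
Moreover $0\le Z\le\beta F$. Indeed, on $[0,t_1]$ we have $Z=F-(a+n-1-1/a)V\le F$, while on $(t_1,1]$ we have $Z\le C/a^2$ and $\beta F\ge c$. Since $-\gamma\le(1-\gamma)^2/4$, formula \eqref{eq:div} gives
\[
\int_{B\setminus E}\frac{Z'}Ff=-\int_{\pa^*E}\frac ZF\,\gamma f\le\frac14\int_{\pa^*E}\beta(1-\gamma)^2f .
\]
Now $N+Z'/F=1/a$ for $t<t_1$, and $N+Z'/F\ge N/2$ for $t>t_1$. So by \eqref{eq:keyineq} and \eqref{eq:Nlarge}, every bounded set of finite perimeter satisfying \eqref{eq:balance} also satisfies
\begin{equation}\label{eq:step1}
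P_w(E)-L_\theta(|E|_w)\ge\frac c{a\theta^2}\int_{E\triangle B_\theta}\min\{1,a|t-\theta|\}^3f
\end{equation}
with $\theta=1$. A dilation, which replaces $a$ by $a\theta$, shows that for $a\ge A(n)$ the same statement is true for every $\theta\ge\frac12$, with $U=U_\theta$ and $t_1=\theta-Y/a$.

\emph{Step 2.} Let $E$ be bounded and admissible, and let $\tau=\tau(E)$. The quantity $|G|-|B_{\rho(\theta)}|$ is continuous in $\theta$, and it is nonpositive as soon as $E\subset B_\theta$. For $\theta=\frac12$ it is positive, because
\[
|G|\ge z(\theta)\big(V(1)-V(\theta)\big)\ge z(\theta)\,\theta F(\theta)=k(\theta)\rho(\theta)^n>\frac{\rho(\theta)^n}n .
\]
Hence \eqref{eq:balance} holds for some $\theta\ge\frac12$. Applying \eqref{eq:identity} to $B$ and \eqref{eq:step1} to $E$ we get
\[
\delta(E)\ge\int_{B\triangle B_\theta}g_\theta f+\frac c{a\theta^2}\int_{E\triangle B_\theta}\min\{1,a|t-\theta|\}^3f .
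\]
Recall that $a\tau\le1$ by \eqref{eq:V}. If $\theta\ge2$, the first integral is at least $1/12$ and we are done. If $\theta\le2$, then $g_\theta\ge|t-\theta|/4$ on $B\triangle B_\theta$. Since $B\setminus E\subset(B\triangle B_\theta)\cup(E\triangle B_\theta)$, we obtain
\[
\delta(E)\ge\frac ca\int_{B\setminus E}\min\{1,a|t-\theta|\}^3f .
\]
The part of $B$ where $|t-\theta|\le\tau/4$ has weighted volume at most $\tau/2$. So the last integral is at least $(\tau/2)(a\tau/4)^3$.
\end{proof}

Taking $A$ from Lemma~\ref{lem:large}, then $\eta$ from Lemma~\ref{lem:local}, and finally using Lemma~\ref{lem:far}, we arrive at the following result.

\begin{prop}\label{prop:exp}
There is $c=c(n)>0$ such that for all $a\ge0$ and all sets $E$ admissible for the weight $a(|t|-1)$,
\[
\delta(E)\ge c\,a(1+a)\,\tau(E)^4 .
\]
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Now $w$ is any even convex function with $w(1)=0$. For $t\ge0$ we set
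\[
a=w'_+(1),\qquad\lambda=a+n-1,\qquad w_0(t)=a(t-1),\qquad h=w-w_0 .
\]
The function $h$ is convex and nonnegative, $h(1)=0$, and $\Delta(s)=h(1+s)+h(1-s)$ for $s\le1$. We denote by $F_0,V_0,I_0$ the functions associated with $w_0$, and we define $\sigma$ by
\[
\int_1^{\sigma(t)}F_0(s)\,\frac{ds}s=\int_1^tF(s)\,\frac{ds}s .
\]
Since $F\ge F_0$, this defines an increasing $C^1$ diffeomorphism of $(t_*,\infty)$ onto $(0,\infty)$ for some $t_*\in[0,1)$. We put $\sigma=0$ on $[0,t_*]$. Then $\sigma\le t$ for $t\le1$, and $\sigma\ge t$ for $t\ge1$. For $t>t_*$ we have
\begin{equation}\label{eq:k}
k:=\frac{t\sigma'}\sigma=\frac{F(t)}{F_0(\sigma)},\qquad\log k=h-(n-1)\log\frac\sigma t-a(\sigma-t).
\end{equation}

\begin{lem}\label{lem:compare}
We have $k\ge1$. Let $E$ be a bounded set of finite perimeter, and put
\[
v=|E|_w-V(1),\qquad M=\int_{E\triangle B}\Big|\frac\sigma t-1\Big|f .
\]
Then there is a set $G$ such that
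\begin{equation}\label{eq:G}
P_{w_0}(G)\le P_w(E),\qquad|G\setminus B|_{w_0}\ge|E\setminus B|_w,\qquad|G|_{w_0}=V_0(1)+v+M .
\end{equation}
Moreover,
\begin{equation}\label{eq:linear}
P_w(E)-1\ge av-n\max\{-v,0\}.
\end{equation}
If $E$ is admissible and $\delta(E)<1$, then also
\begin{equation}\label{eq:M}
\lambda M\le2\delta(E),\qquad\lambda\tau(E)\le3 .
\end{equation}
\end{lem}

\begin{proof}
For $t\le1$ the inequality $k\ge1$ is clear from \eqref{eq:k}. For $t>1$ let $D=F-F_0(\sigma)$. By convexity $h\le th'$, so \eqref{eq:k} gives, for a.e.\ $t>1$,
\[
\frac{tD'}F=th'-a(\sigma-t)\ge th'-h+\log k\ge1-\frac1k=\frac DF .
\]
Thus $D/t$ is nondecreasing. As $D(1)=0$, we get $D\ge0$, that is, $k\ge1$.

Let $G$ be the image of $E\cap\{t>t_*\}$ under $x\mapsto\sigma(t)x/t$. By \eqref{eq:jac}, the inequality $F_0(\sigma)\sqrt{\gamma^2+k^2(1-\gamma^2)}\le kF_0(\sigma)=F$ gives $P_{w_0}(G)\le P_w(E)$, since the origin does not contribute to the perimeter. The other two assertions in \eqref{eq:G} follow from $F_0(\sigma)\sigma'=F\sigma/t$.

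Recall that $I_0$ is concave, $I_0(0)=0$, $I_0'\ge a$ and $V_0(1)\ge1/(a+n)$. Hence
\[
I_0(V_0(1)+y)\ge1+ay-n\max\{-y,0\}\qquad\text{for }y\ge-V_0(1).
\]
The right hand side is nondecreasing in $y$, so \eqref{eq:iso} and \eqref{eq:G} imply \eqref{eq:linear}.

Finally, $I_0'\ge\lambda/2$ on $[V_0(1),V_0(2)]$ and $I_0(V_0(2))\ge2$. So if $v=0$, then $\delta(E)\ge\min\{1,\lambda M/2\}$, which gives the first inequality in \eqref{eq:M}. The second one follows from $\tau(E)\le|G|_{w_0}=V_0(1)+M$ and \eqref{eq:V}.
\end{proof}

The next lemma extracts the second difference of $w$ from the deficit.

\begin{lem}\label{lem:second}
If $E$ is a bounded admissible set with $\delta(E)<1$, then
\[
\delta(E)\ge c\min\{1,\Delta(\tau(E)/16)\}.
\]
\end{lem}

\begin{proof}
We may assume that $\tau=\tau(E)>0$. Choose $s\in(0,\tau/16]$ with $\Delta(s)=\min\{1,\Delta(\tau/16)\}$, and let $u=1/(4n)$, so that $s\le u/4$. By \eqref{eq:M} we have $F(1+s)\le e^{\lambda s+1}\le4$. Therefore
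\begin{equation}\label{eq:mass}
|E\setminus B_{1+s}|_w\ge\frac\tau2,\qquad|B_{1-s}\setminus E|_w\ge\frac\tau2 .
\end{equation}
Put $d_\pm=h(1\pm s)/s$, and let $d=d_+$ for $t>1$ and $d=d_-$ for $t<1$. By convexity, $|h'|\ge d$ and $h\ge d|t-1|$ whenever $|t-1|\ge s$. Since $w$ is nondecreasing on $[0,\infty)$, we also have $d_-\le a$.

\emph{Step 1.} Define $\psi\ge0$ by $\psi(1)=0$ and
\[
\psi'=\operatorname{sgn}(t-1)\min\{|h'|,d\}\quad\text{if }|t-1|<u,\qquad\psi'=0\quad\text{otherwise}.
\]
Then $\tilde w=w-\psi$ is convex and nondecreasing on $[0,\infty)$, with $\tilde w(1)=0$ and $\tilde w'_+(1)=a$. Setting $\phi=1-e^{-\psi}$, we have
\[
P_w(E)=P_{\tilde w}(E)+\int_{\pa^*E}\phi f,\qquad|E|_{\tilde w}-|B|_{\tilde w}=-\int(\chi_E-\chi_B)\phi f .
\]
We estimate $P_{\tilde w}(E)$ by \eqref{eq:linear} for the weight $\tilde w$, and the boundary integral by \eqref{eq:div} with $Z=\min\{t,1\}\phi F$. This gives
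\[
\delta(E)\ge\int_{E\setminus B}\Big(\frac{Z'}F-(a+n)\phi\Big)f+\int_{B\setminus E}\Big(a\phi-\frac{Z'}F\Big)f .
\]
Computing $Z'$, and using $a-tw'\ge t|h'|$ for $t<1$, we obtain
\begin{equation}\label{eq:Q}
\delta(E)\ge\int_{E\triangle B}Qf,\qquad Q=\min\{t,1\}\big(|\phi'|+\phi|h'|\big)-n\phi .
\end{equation}
For $|t-1|<u$ we have $|\phi'|+\phi|h'|\ge|\psi'|$ and $\phi\le\psi\le u|\psi'|$, so that $Q\ge|\psi'|/2$. In particular $Q\ge0$ there, and $Q\ge d/2$ if $s<|t-1|<u$.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:claim}
\lambda\Big|\frac\sigma t-1\Big|\ge\e\min\{d,\lambda\}\qquad\text{for }|t-1|\ge u,
\end{equation}
if $\e=\e(n)\in(0,\frac12)$ is small enough. Since $k\ge1$, the ratio $\sigma/t$ is nondecreasing, and it is enough to consider $t=1\pm u$. If \eqref{eq:claim} fails at one of these points, then $d>0$ and the opposite inequality holds on the whole segment joining that point to $1$. On this segment $\sigma>0$, and $\xi=\log(\sigma/t)$ satisfies $\lambda|\xi|\le2\e d$. By \eqref{eq:k}, on the half of the segment where $|t-1|\ge u/2$ we have
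\[
t\xi'=k-1\ge\log k\ge\frac{du}2-C\e d\ge\frac{du}4 .
\]
Hence $|\xi|\ge du^2/16$ at the endpoint, which is impossible for small $\e$. This proves \eqref{eq:claim}.

\emph{Step 3.} Let $|t-1|>u$. We have $\phi\le\min\{1,ud\}\le\min\{d,\lambda\}$. If $d>\lambda$, then $t>1$ and $\psi\ge(u-s)d\ge c$, so that $\phi|h'|\ge cd$. Together with \eqref{eq:claim} this shows that, for a suitable $C$,
\[
Q+C\lambda\Big|\frac\sigma t-1\Big|\ge c\,d .
\]
By Step 1 the same inequality holds for $s<|t-1|<u$, and its left hand side is nonnegative almost everywhere. We integrate it over $E\triangle B$. By \eqref{eq:Q}, \eqref{eq:M} and \eqref{eq:mass},
\[
(1+2C)\,\delta(E)\ge c\,(d_++d_-)\frac\tau2\ge c\,\Delta(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $E$ is bounded and admissible and that $\delta(E)<1$. Let $\tau=\tau(E)$. In view of Lemma~\ref{lem:second}, it only remains to prove that
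\begin{equation}\label{eq:quartic}
\delta(E)\ge c\,a(1+a)\tau^4 .
\end{equation}
Let $G$ and $M$ be as in Lemma~\ref{lem:compare}. If $M\ge\tau/2$, then \eqref{eq:M} gives
\[
a(1+a)\tau^4\le(\lambda\tau)^2\le3\lambda\tau\le12\,\delta(E).
\]
If $M<\tau/2$, define $r'\ge1$ by $V_0(r')=|G|_{w_0}=V_0(1)+M$. By \eqref{eq:iso} and \eqref{eq:G} we have $1\le F_0(r')\le P_w(E)\le2$, and in particular $r'\le2$. Moreover $|G\setminus B_{r'}|_{w_0}\ge\tau/2$. Hence the asymmetry of $G$, for the weight $w_0$ and the radius $r'$, is at least $\tau/8$. After a dilation, Proposition~\ref{prop:exp} with slope $ar'\ge a$ yields
\[
P_w(E)\ge P_{w_0}(G)\ge F_0(r')\big(1+c\,a(1+a)\tau^4\big)\ge1+c\,a(1+a)\tau^4 .
\]
This proves \eqref{eq:quartic}, and with it \eqref{eq:main}.
\end{proof}

\end{document}
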